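\documentclass[aps,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of the weak coupling sector in a one-dimensional mixture of pseudospin-$\frac12$ Bose gases with interspecies spin exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional mixture of two species of pseudospin-$\frac12$ bosons, whose interspecies spin exchange $g_e$ exceeds the longitudinal coupling $g_z$ in magnitude, has been predicted to undergo a Kosterlitz-Thouless transition at low density. The transition would lead to a weak coupling sector, where spin exchange is irrelevant and all four modes are gapless. We show that this sector is not realized for any masses, densities or interaction strengths. For the microscopic Hamiltonian, we prove that the lowest level of magnetization one lies between the lowest spin-flip-even and spin-flip-odd levels of magnetization zero. A stable fixed point with four gapless modes is incompatible with this ordering. A second exact inequality, between two twisted boundary conditions, excludes the sector independently for a symmetric mixture, and bounds the exponent of the remaining spin mode. For equal masses and nearly state-independent interactions, we also calculate the gap to leading order at every density. It vanishes as the cube of the density, while the scaling dimension of the spin exchange saturates far below its critical value.
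\end{abstract}

\pacs{03.75.Mn, 11.10.Hi, 75.10.Pq}

\maketitle

\section{Introduction}

The fate of a cosine perturbation in a one-dimensional quantum liquid is decided by its scaling dimension, which can usually be calculated only at weak coupling or in a solvable model~\cite{giamarchi}. In this paper, we show that for interspecies spin exchange in a mixture of two pseudospin-$\frac12$ Bose gases, one of the two outcomes can be excluded at all couplings. There is no stable phase in which the exchange scales to zero and leaves all modes gapless.

The mixture~\cite{shiniu,ge0,ge} consists of $N_a$ atoms of mass $m_a$ and $N_b$ atoms of mass $m_b$ on a ring of length $L$. We write $N=N_a+N_b$, $n_\alpha=N_\alpha/L$ and $x_{ij}=x_i-x_j$, and set $\hbar=1$. The Hamiltonian is
\begin{equation}
H=\sum_i\frac{p_i^2}{2m_i}+\sum_{\alpha=a,b}g_\alpha\sum_{i<j\in\alpha}\delta(x_{ij})
+\sum_{i\in a,\,j\in b}\delta(x_{ij})\Big(\frac{g_{ab}}2+V_{ij}\Big),
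\label{H}
\end{equation}
where
\begin{equation}
V_{ij}=\frac{g_e}2(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j)+\frac{g_z}2\sigma^z_i\sigma^z_j .
\end{equation}
It commutes with the magnetization $M=\frac12\sum_i\sigma_i^z$ and with the spin flip $X=\prod_i\sigma_i^x$. Conjugation by $\prod_{i\in a}\sigma_i^z$ reverses the sign of $g_e$, so we work throughout in the frame where $g_e\le0$.

For $|g_e|>|g_z|$, Ge and Shi~\cite{ge} found two gapless density modes, together with a spin part that is a sine-Gordon model coupled with a free field. Let $\theta_\alpha$ be the phase difference between the two components of species $\alpha$, and $s_\alpha$ the conjugate density of $z$ spin. The spin part is then
\begin{equation}
{\cal H}_s=\frac12\sum_{\alpha\beta}\big(u_{\alpha\beta}s_\alpha s_\beta+\rho_{\alpha\beta}\,\partial_x\theta_\alpha\partial_x\theta_\beta\big)-\lambda\cos(\theta_a-\theta_b),
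\label{Hs}
\end{equation}
with the bare values
\begin{equation}
u=2\begin{pmatrix}|g_e|n_b/n_a&g_z\\ g_z&|g_e|n_a/n_b\end{pmatrix},\qquad
\rho_{\alpha\beta}=\frac{n_\alpha}{4m_\alpha}\delta_{\alpha\beta},\qquad
\lambda=\frac{|g_e|n_an_b}2 .
\label{bare}
\end{equation}
Their renormalization group (RG) analysis gives three sectors. In the strong coupling and crossover sectors, $\theta_a-\theta_b$ is locked and one mode has a gap. In the weak coupling sector, the cosine has dimension $D>2$ and flows to zero. Because (\ref{bare}) makes $D$ grow as the inverse square root of the density, they concluded that dilution drives the mixture into this sector.

For comparable densities, however, $D$ reaches $2$ only when $m_\alpha|g_e|/n_\alpha\gtrsim1$, where the mean-field values (\ref{bare}) are not controlled. Other RG treatments of mixtures with unequal velocities~\cite{mathey,burovski} also take the quadratic coefficients as input. To our knowledge, it has remained undecided whether the Hamiltonian (\ref{H}) ever reaches the weak coupling sector.

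We decide this question by means of two exact inequalities, proved in Secs.~\ref{order} and \ref{twist}. In Sec.~\ref{nogo} we show that the weak coupling sector would violate them. Field theory is used there only to state what the sector would imply, and no relation between microscopic and effective parameters is assumed. Section~\ref{gap} contains a leading-order calculation of what happens instead at low density.

Our tool is the loop representation of T\'oth, Aizenman and Nachtergaele, and Ueltschi~\cite{toth,an,ueltschi}. On a lattice, it is known to bound longitudinal spin correlations by transverse ones~\cite{ueltschi,ryan}. Our level ordering is a spectral counterpart of that bound, valid for all states of mobile atoms. Orderings of spin sectors go back to Lieb and Mattis~\cite{lm,el}, and diagrams of arcs were used for this purpose in Ref.~\cite{nss}. For easy-plane lattice magnets, the lowest energy has recently been shown to be convex in $M$~\cite{wei}. A comparison of different $M$ is not sufficient here, as we must also resolve $M=0$ according to $X$. Identifying phases from finite-size and twisted levels is the idea of level spectroscopy~\cite{nomura}, and excluding them by positivity is familiar from gauge theory~\cite{qcd}.

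\section{Exact ordering of levels on the $g_e-g_z$ parameter plane}
\label{order}

Define
\begin{equation}
T_{ij}=\tfrac12(1+\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j+\sigma^z_i\sigma^z_j),\qquad
Q_{ij}=T_{ij}-\sigma^z_i\sigma^z_j .
\label{TQ}
\end{equation}
The operator $T$ exchanges two spins, while $Q=|t\rangle\langle t|$ with $|t\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. In terms of them,
\begin{equation}
V_{ij}=\frac{|g_e|}2-\frac{|g_e|-g_z}2\,T_{ij}-\frac{|g_e|+g_z}2\,Q_{ij}.
\end{equation}
Hence for $|g_e|\ge|g_z|$, the Hamiltonian belongs to the class
\begin{equation}
H=H_0-J^0-\sum_{i<j}\big(J^T_{ij}T_{ij}+J^Q_{ij}Q_{ij}\big),\qquad J^T_{ij}\ge0,\quad J^Q_{ij}\ge0 .
\label{class}
\end{equation}
Here $H_0$ is the kinetic energy. Each $J$ is a bounded real function of the positions plus contact terms, and $H$ is symmetric in identical atoms. The sign of $J^0$ is arbitrary.

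Let $E_M$ be the lowest energy with magnetization $M$. For even $N$, let $E_\pm$ be the lowest energy with $M=0$ and $X=\pm1$. We shall prove that \emph{every Hamiltonian of the class (\ref{class}) satisfies $E_M\le E_{M+1}$ for $M\ge0$, and, for even $N$,}
\begin{equation}
E_+\le E_1\le E_- .
\label{ordering}
\end{equation}
The condition $|g_e|\ge|g_z|$ cannot be relaxed. For $N_a=N_b=1$, the three levels belong to the eigenvalues $-g_z/2-|g_e|$, $g_z/2$ and $-g_z/2+|g_e|$ of $V_{12}$, which are ordered in this way only under that condition.

It suffices to treat bounded $J$. Indeed, replace $\delta$ by an even, bounded, nonnegative function $\delta_\epsilon$ of unit integral, supported in $[-\epsilon,\epsilon]$. By the Sobolev trace inequalities on $[0,L]^N$, this changes $\langle\Psi|H|\Psi\rangle$ by at most $C\epsilon^{1/2}\langle\Psi|H_0+1|\Psi\rangle$ at fixed $N$ and $L$. The min-max principle then gives convergence of the lowest level of each symmetry sector as $\epsilon\to0$. For bounded $J$, we can also make $J^0\ge0$ by adding a constant to $H$.

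Now expand $e^{-\tau H}$ in the interaction. The Dyson series converges absolutely in norm, and has the form
\begin{equation}
e^{-\tau H}=\sum_d K_d\otimes d ,
\label{dyson}
\end{equation}
where $d$ runs over the ordered products of $T$'s and $Q$'s. The operator $K_d$ acts on the positions. It is built from free heat kernels and the $J$'s, so its kernel is nonnegative.

Each $d$ can be drawn as a diagram with $N$ lower and $N$ upper end points. A factor $T_{ij}$ crosses strands $i$ and $j$. A factor $Q_{ij}$ joins the two incoming strands with each other, and likewise the two outgoing ones. Draw $\uparrow$ and $\downarrow$ as vertical arrows. A matrix element of $T$ or $Q$ is then $1$ if the arrows run continuously along the strands, and $0$ otherwise.

Suppose that the diagram of $d$ has $\ell$ closed loops and $k$ strands running from bottom to top. The other end points are paired by $(N-k)/2$ arcs at the bottom and as many at the top. Each closed loop has two orientations. Thus, for configurations $\mu$ and $\nu$ of the $z$ spins, $\langle\mu|d|\nu\rangle=2^\ell$ if the spins are equal at the ends of every through strand and opposite at the ends of every arc. Otherwise the matrix element vanishes.

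Let $|\Omega_M\rangle$ be the sum of all configurations of magnetization $M$. The arcs carry no magnetization, so
\begin{equation}
\langle\Omega_M|d|\Omega_M\rangle=2^{\ell+N-k}\binom{k}{k/2+M}.
\label{count}
\end{equation}
Let $\Phi_M$ be $\Omega_M$ times the constant function $1$ of the positions, and put $Z_M=\langle\Phi_M|e^{-\tau H}|\Phi_M\rangle$. Then
\begin{equation}
E_M=-\lim_{\tau\to\infty}\tau^{-1}\ln Z_M .
\label{limit}
\end{equation}
To see this, note that $\Phi_M$ has Bose symmetry, and that the kernel of $e^{-\tau H}$ is nonnegative. If $\Psi_\mu(x)$ is a lowest state of the sector, $|\Psi_\mu(x)|$ is therefore one too, and it has a positive overlap with $\Phi_M$.

By (\ref{count}), $Z_M\ge Z_{M+1}$ for $M\ge0$, which gives $E_M\le E_{M+1}$. As $\Phi_0$ is even under $X$, we also obtain $E_+=E_0\le E_1$.

For the remaining inequality, let $\Psi$ be a normalized eigenstate of energy $E_-$ with $X\Psi=-\Psi$, and put $G(x)=\sum_\mu|\Psi_\mu(x)|$. This function is square integrable and symmetric in identical atoms. Since $N$ is even, so is $k$. If $k=0$, flipping all the lower spins preserves every constraint, so that $dX=d$ and $d\Psi=0$. If $k\ge2$, then (\ref{count}) gives $\langle\mu|d|\nu\rangle\le2^\ell\le\langle\Omega_1|d|\Omega_1\rangle$. Consequently
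\begin{align}
e^{-\tau E_-}&=\sum_{d:\,k\ge2}\sum_{\mu\nu}\langle\Psi_\mu|K_d|\Psi_\nu\rangle\langle\mu|d|\nu\rangle
\le\sum_d\langle G|K_d|G\rangle\langle\Omega_1|d|\Omega_1\rangle\nonumber\\
&=\langle G\otimes\Omega_1|e^{-\tau H}|G\otimes\Omega_1\rangle
\le\|G\otimes\Omega_1\|^2e^{-\tau E_1}.
\label{dominate}
\end{align}
Letting $\tau\to\infty$ completes the proof of (\ref{ordering}).

The same estimate covers the two regimes with $|g_z|>|g_e|$. There
\begin{equation}
V_{ij}=\tfrac12|g_z|-|g_e|R_{ij}-(|g_z|-|g_e|)P_{ij}.
\end{equation}
For $g_z<0$, $R=T$ and $P$ projects on parallel spins. For $g_z>0$, $R=Q$ and $P$ projects on antiparallel spins; in this case we interchange the labels $\uparrow$ and $\downarrow$ on species $b$. In both cases, each factor in the Dyson series only requires certain labels to be equal. Every matrix element of a product is then $0$ or $2^\ell$, where $\ell$ counts the classes of equated labels that contain no end point. A configuration with all labels equal always attains $2^\ell$ as its diagonal element. It can thus replace $\Omega_1$ in (\ref{dominate}), now with any eigenstate $\Psi$ and with all $d$ retained.

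Therefore the ground state energy is attained at $M=(N_a+N_b)/2$ for $g_z<-|g_e|$, at $M=(N_a-N_b)/2$ for $g_z>|g_e|$, and at the smallest $|M|$ for $|g_e|\ge|g_z|$. These are the magnetizations of the mean-field diagram of Ref.~\cite{ge}, obtained here without approximation.

\section{Twisted boundary conditions in the case of $|g_e|\ge|g_z|$}
\label{twist}

Next let the wave function be multiplied by a spin matrix $\Gamma_i$ when atom $i$ goes around the ring. Denote the ground state energy by $E^{(x)}$ for $\Gamma_i=\sigma_i^x$. Denote it by $E^{(z)}$ for $\Gamma_i=\pm {\rm i}\sigma_i^z$, where the sign may be chosen separately for each species. Then
\begin{equation}
E^{(x)}\le E^{(z)} .
\label{twistineq}
\end{equation}

To prove this, regularize the contact terms as before. The free heat kernel of an atom is now $\sum_{p\in\mathbb Z}\kappa_\tau(x-y-pL)\Gamma^p$, where $\kappa_\tau>0$ is the kernel on the line. The projector on Bose symmetric states is an average of permutations, each acting on the spins as a product of $T$'s. Hence ${\rm Tr}\,e^{-\tau H}$ is a sum of spin traces of products of $T$, $Q$ and $\Gamma^{\pm1}$. The weights are nonnegative and are the same for the two twists.

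The trace closes all strands into loops, and factorizes over them. Consider a loop that carries $p$ factors $\Gamma^{\pm1}$. For the first twist, each factor reverses the arrow, so the loop contributes $1+(-1)^p$. For the second, each factor gives $\pm {\rm i}$, and changes sign when the orientation of the loop is reversed. The loop then contributes $1+(-1)^p$ times a phase. Each term of the first partition function is thus the modulus of the corresponding term of the second. The limit $\tau\to\infty$ gives (\ref{twistineq}).

\section{Exclusion of the weak coupling sector in (1+1)-dimension}
\label{nogo}

Suppose that for some masses, densities and couplings with $|g_e|>|g_z|$, the mixture is in the weak coupling sector. This means that it flows to a stable Gaussian fixed point with four gapless modes, at which the cosine and the other interactions allowed by symmetry are irrelevant. We use two standard properties of such a fixed point~\cite{haldane,cardy}.

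(i) The irrelevant terms give corrections that vanish at long wavelengths. In particular, the low excitation energies on a ring are those of the Gaussian theory up to $o(1/L)$.

(ii) This remains true after a sufficiently weak short-range perturbation is added, if it conserves $N_a$, $N_b$ and $M$ and respects spin flip and the space-time symmetries. The coefficients of the Gaussian theory are differentiable in the strength of the perturbation.

Spin flip reverses $\theta_\alpha$ and $s_\alpha$, so it forbids quadratic terms that mix them with the density modes. Reflection forbids the terms $s_\alpha\partial_x\theta_\beta$. The spin part of the fixed point is therefore (\ref{Hs}) with $\lambda=0$, where $u$ and $\rho$ are now unknown positive definite matrices.

At the fixed point, the magnetizations $M_a$ and $M_b$ of the two species are separately conserved. Phonons and phase windings only add energy, so the lowest level with given $M_\alpha$ is
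\begin{equation}
E=E_c+\frac1{2L}\big(u_{aa}M_a^2+u_{bb}M_b^2+2u_{ab}M_aM_b\big)+o(1/L),
\label{tower}
\end{equation}
with $E_c$ independent of $M_\alpha$.

Take $L\to\infty$ with \emph{both $N_a$ and $N_b$ odd}. Then $M_a$ and $M_b$ are half-odd integers. The lowest states with $M=0$ are $(M_a,M_b)=\pm(\frac12,-\frac12)$. They are degenerate in (\ref{tower}) and are interchanged by $X$, so that
\begin{equation}
E_--E_+=o(1/L).
\label{deg}
\end{equation}
The states with $M=1$ are $(\frac12+j,\frac12-j)$ with integer $j$. Subtracting the energies gives
\begin{equation}
F\equiv\lim_{L\to\infty}2L(E_1-E_+)=\min_jF_j ,
\end{equation}
\begin{equation}
F_j=j(j+1)u_{aa}+j(j-1)u_{bb}+(1-2j^2)u_{ab}.
\label{Fj}
\end{equation}
The coefficient $u_{aa}+u_{bb}-2u_{ab}$ of $j^2$ is positive, so the minimum is attained at one or two values of $j$.

The exact ordering (\ref{ordering}) squeezes $E_1$ between the two levels in (\ref{deg}). Hence
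\begin{equation}
F=0 .
\label{Fzero}
\end{equation}
The bare values (\ref{bare}) at $n_a=n_b$ give $F=2g_z$, and already violate this condition unless $g_z=0$. It remains to show that renormalization cannot enforce (\ref{Fzero}) at a stable fixed point.

For this purpose, introduce the periodized Gaussian $h(x)=L^{-1}\sum_qe^{-q^2r^2}e^{{\rm i}qx}>0$ of range $r$, with $q\in2\pi\mathbb Z/L$, and consider
\begin{equation}
H'=H-\epsilon_TW_T-\epsilon_QW_Q,
\end{equation}
\begin{equation}
W_T=\sum_{i<j}h(x_{ij})T_{ij},\qquad W_Q=\sum_{i<j}h(x_{ij})Q_{ij},
\end{equation}
where the sums run over all pairs of atoms. The range $r$ is kept fixed as $L\to\infty$. For $\epsilon_T,\epsilon_Q\ge0$, $H'$ belongs to the class (\ref{class}). For small $\epsilon_T$ and $\epsilon_Q$, it is still in the weak coupling sector by (ii). Therefore $F$ vanishes along both positive axes near the origin, and its two right derivatives there are zero.

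On the other hand, the difference of the two perturbations is a pure forward scattering. By (\ref{TQ}),
\begin{equation}
W_T-W_Q=\frac{2M^2}L+\frac2L\sum_{q\ne0}e^{-q^2r^2}S_qS_{-q}-\frac N2h(0),
\label{forward}
\end{equation}
where $S_q=\frac12\sum_i\sigma_i^ze^{-{\rm i}qx_i}$ is a Fourier component of the conserved density $s_a+s_b$. The first term is a constant of motion. Since $M=M_a+M_b$, it adds exactly $4$ to each $u_{\alpha\beta}$ in (\ref{tower}), per unit strength.

The second term of (\ref{forward}) contains only wave numbers $|q|\lesssim1/r$. In the Gaussian theory it acts on the phonons alone, and shifts all the levels (\ref{tower}) equally. It can change their differences only through the irrelevant interactions, whose effect at these wavelengths vanishes as $r\to\infty$ by (i). Thus, at the origin,
\begin{equation}
\frac{\partial u_{\alpha\beta}}{\partial\epsilon_Q}-\frac{\partial u_{\alpha\beta}}{\partial\epsilon_T}\longrightarrow4\qquad(r\to\infty).
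\end{equation}

The three coefficients in (\ref{Fj}) add up to $1$ for every $j$. We can therefore fix $r$ so large that
\begin{equation}
\frac{\partial F_j}{\partial\epsilon_Q}\ge\frac{\partial F_j}{\partial\epsilon_T}+2
\end{equation}
for each $j$ that minimizes $F_j$ at the origin. The right derivative of $F$ along either axis is the smallest derivative among these $F_j$. Hence the two right derivatives of $F$ differ by at least $2$, although both must vanish.

This contradiction gives our main result. \emph{For $|g_e|>|g_z|$, the mixture is not in the weak coupling sector, whatever the masses, the densities and the interaction strengths.} Of the three sectors of Ref.~\cite{ge}, only the two with a gap remain, and no Kosterlitz-Thouless transition into the four-mode phase takes place.

For a symmetric mixture, with $m_a=m_b$, $n_a=n_b$ and $g_a=g_b$, the inequality (\ref{twistineq}) gives a second derivation, which does not use (ii). The normal modes are $(\theta_a\pm\theta_b)/\sqrt2$, with stiffnesses $\rho_\pm=\rho_{aa}\pm\rho_{ab}$ and velocities $v_\pm$. The dimension of the cosine is $D=v_-/2\pi\rho_-$. Both twists are symmetry operations, so they only change the boundary conditions of the fields.

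Take $N_a$ and $N_b$ even. The twist $\sigma^x$ makes both spin modes antiperiodic and leaves the density modes periodic. The zero-point energy of a mode of velocity $v$ then changes from $-\pi v/6L$ to $\pi v/12L$. The twist with ${\rm i}\sigma^z$ on $a$ and $-{\rm i}\sigma^z$ on $b$ is accommodated by winding $\theta_a$ by $\pi$ and $\theta_b$ by $-\pi$. Up to $o(1/L)$,
\begin{equation}
E^{(x)}-E_0=\frac{\pi(v_++v_-)}{4L},\qquad E^{(z)}-E_0\le\frac{\pi^2\rho_-}L .
\end{equation}
Now (\ref{twistineq}) yields
\begin{equation}
D\le\frac{2v_-}{v_++v_-}<2 ,
\end{equation}
contradicting the irrelevance of the cosine. This excludes the marginal case $D=2$ as well.

The two inequalities also constrain the locked phase, which has one gapless spin mode, of velocity $v_s$ and stiffness $\rho_s$. Using ${\rm i}\sigma^z$ on both species, we obtain $\pi v_s/4\le\pi^2\rho_s/2$. The transverse spin correlation therefore decays as $|x|^{-\eta}$ with
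\begin{equation}
\eta=\frac{v_s}{2\pi\rho_s}\le1 .
\end{equation}
Moreover, $\theta_a-\theta_b$ cannot be locked at a pair of noncollinear angles. This would break $X$ and make $E_--E_+$ exponentially small, while $E_1-E_+$ is of order $1/L$, contrary to (\ref{ordering}).

\section{The mass gap at arbitrary density}
\label{gap}

We now calculate explicitly how the transition is avoided in one regime. This is a leading-order effective theory, and the preceding sections do not depend on it.

Let $m_a=m_b=m$. Let $g_a$, $g_b$ and $g_{ab}/2$ differ from a common value $g>0$ by amounts of order $|g_e|\ll g$, with $4g_ag_b>g_{ab}^2$. We keep $n_a/n_b$ and $|g_z/g_e|<1$ fixed. The Lieb-Liniger parameter $\gamma=mg/n$, where $n=n_a+n_b$, is arbitrary.

The unperturbed Hamiltonian does not depend on the four internal states. Its ground states are products of the Lieb-Liniger wave function and a symmetric internal state~\cite{el}. A slowly varying internal unit spinor $z$ costs the energy density
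\begin{equation}
\frac n{2m^*}\big(|\partial_xz|^2-|z^\dagger\partial_xz|^2\big).
\end{equation}
The form is fixed by symmetry, and the coefficient by the magnon dispersion $q^2/2m^*$. A single magnon involves only two internal states, so $m^*(\gamma)$ is the mass calculated in Ref.~\cite{fuchs}.

To first order, each small contact term contributes its mean-field energy times the local pair correlation $g_2(\gamma)$ of the Lieb-Liniger gas~\cite{gs}. Hence (\ref{Hs}) and (\ref{bare}) hold with the replacements
\begin{equation}
m\to m^*,\qquad g_e\to g_2g_e,\qquad g_z\to g_2g_z .
\label{replace}
\end{equation}
For $\gamma\to0$, one has $g_2\to1$ and $m^*\to m$. For $\gamma\to\infty$, one has $g_2\simeq4\pi^2/3\gamma^2$~\cite{gs} and $m/m^*\simeq2\pi^2/3\gamma$~\cite{fuchs}. The combination
\begin{equation}
f(\gamma)\equiv\gamma\,g_2\frac{m^*}m\simeq
\begin{cases}\gamma,&\gamma\ll1,\\ 2,&\gamma\gg1,\end{cases}
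\end{equation}
is therefore bounded.

The spin healing length is $(m^*g_2|g_e|n)^{-1/2}=n^{-1}(f|g_e|/g)^{-1/2}$. It exceeds the microscopic length $n^{-1}\max(1,\gamma^{-1/2})$ by a factor of order $(g/|g_e|)^{1/2}$. Thus the gradient expansion has the same small parameter at every density.

For $n_a=n_b$, the relation $D=(2\pi)^{-1}[(u_{aa}-u_{ab})/\rho_-]^{1/2}$ gives
\begin{equation}
D=\frac2\pi\sqrt{f(\gamma)\,\frac{|g_e|-g_z}g}.
\label{D}
\end{equation}
The result of Ref.~\cite{ge} is recovered by setting $f=\gamma$. It would reach $D=2$ at $\gamma=\pi^2g/(|g_e|-g_z)\gg1$, long after $f$ has saturated. For $|g_e|-g_z=0.01g$, the dilute limit of (\ref{D}) is only $0.09$. At unequal densities, $D$ is reduced from its mean-field value by the same factor $(f/\gamma)^{1/2}$.

Since $D\ll1$, the cosine can be expanded about its minimum. At zero wave number, $\theta_a-\theta_b$ oscillates with the squared frequency $\lambda(u_{aa}+u_{bb}-2u_{ab})$. With (\ref{replace}), the gap of this mode is
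\begin{equation}
\Delta=g_2(\gamma)\sqrt{g_e^2(n_a^2+n_b^2)-2|g_e|g_zn_an_b}.
\label{Delta}
\end{equation}
At high density this is the mean-field gap~\cite{ge0}, proportional to $n$. At low density it is proportional to $n^3$. For example, with $n_a=n_b$,
\begin{equation}
\Delta\simeq\frac{4\pi^2n^3}{3m^2g^2}\sqrt{\frac{|g_e|(|g_e|-g_z)}2}.
\end{equation}
A measurement of the gap as a function of density should thus show a smooth crossover near $\gamma\sim1$.

\section{Summary}

We have proved two exact inequalities for a mixture of two pseudospin-$\frac12$ Bose gases with $|g_e|\ge|g_z|$, namely the level ordering $E_+\le E_1\le E_-$ and the comparison $E^{(x)}\le E^{(z)}$ of twisted ground states. They hold for arbitrary masses and interaction strengths, at any finite size.

The ordering is incompatible with a stable Gaussian fixed point at which the magnetizations of the two species are separately conserved. The weak coupling sector of the effective sine-Gordon theory is therefore never reached by the microscopic model, and the density-driven transition predicted in Ref.~\cite{ge} does not occur. The argument applies to every uniform short-range interaction of the class (\ref{class}) with the same symmetries. To obtain the gapless sector one must leave this class, for instance through a longitudinal interaction of longer range than the exchange, in the spirit of sliding phases~\cite{sliding}.

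We have not given a rigorous lower bound on the gap; the expression (\ref{Delta}) holds to leading order in $|g_e|/g$. Our result also leaves room for transitions of other kinds, such as demixing, or pairing at commensurate densities, which are not described by (\ref{Hs}).

\end{document}
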